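\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,url}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\fp}{\mathfrak p}
\newcommand{\md}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Mean values of the error terms in Mertens' theorems]{The range of positivity of the mean error terms in Mertens' theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11N05, 11N13, 42A05}
\keywords{Mertens' theorems, Riemann hypothesis, linear independence, Chowla's cosine problem}

\begin{abstract}
Let $E_1,E_2,E_3$ be the error terms in Mertens' theorems. Zhao proved for $i=1,2$ that the Riemann hypothesis holds if and only if $\int_2^XE_i(x)\md x$ is always positive. We show for all three $i$ that it holds if and only if $\int_X^{\lambda X}E_i(x)\md x>0$ for all $X\geq2$ and $\lambda\geq1.09$, and that positivity fails for $\lambda\leq1.03$. For $i=1$ we obtain a set of admissible $\lambda$ which is exactly optimal under the linear independence conjecture. For large conductors we also remove that conjecture from Zhao's classification of the characters and progressions with a positive mean. It is replaced by the absence of real zeros in the first case, and by the simplicity of the low zeros in the second.
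\end{abstract}

\maketitle

\section{Introduction}
\subsection{Mertens' theorems}
The three theorems of Mertens concern the functions
\begin{align*}
E_1(x)&:=\sum_{p\leq x}\frac{\log p}{p}-\log x-\mc E_1,\\
E_2(x)&:=\sum_{p\leq x}\frac1p-\log\log x-\mc E_2,\\
E_3(x)&:=\frac1{\log x}\prod_{p\leq x}\Big(1-\frac1p\Big)^{-1}-\mc E_3,
\end{align*}
where the constants are chosen so that $E_i(x)\to0$. In particular $\mc E_3=e^{\gamma_E}$, with $\gamma_E$ Euler's constant. Each $E_i$ is positive up to $10^8$ \cite{RS}, yet changes sign infinitely often \cite{Rob,DP}. Lamzouri \cite{Lam} measured this bias under the Riemann hypothesis (RH) and the hypothesis LI that the positive ordinates of the zeros are linearly independent over $\bb Q$.

Following Johnston's work \cite{Joh} on $\pi(x)-\mathrm{li}(x)$, Zhao \cite[Theorem 1]{Zhao} proved for $i\in\{1,2\}$ that RH holds if and only if $\int_2^XE_i(x)\md x>0$ for every $X>2$. For $i=3$ he needed an assumption on the shape of the zero-free region. He also deduced from RH that $\int_X^{\lambda X}E_i(x)\md x>0$ for all sufficiently large $X$, provided that\footnote{This is \cite[Corollary 1]{Zhao} with $c=1/\lambda$. The decimal $0.9548\ldots$ printed there is the value of $(2-B)/(2+B)$ before squaring.}
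\[
\lambda>\Big(\frac{2+B}{2-B}\Big)^2=1.0968\ldots,\qquad B:=2+\gamma_E-\log4\pi=0.046191\ldots.
\]
We ask how much averaging is really needed to make $E_i$ positive.

\begin{theorem}\label{thm main}
For each $i\in\{1,2,3\}$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item RH is true;
\item $\int_X^{\lambda X}E_i(x)\md x>0$ for all $X\geq2$ and all $\lambda\geq1.09$;
\item $\int_2^XE_i(x)\md x>0$ for all $X>2$.
\end{enumerate}
For $i=1$ one may replace $1.09$ by $1.07$. If $1<\lambda\leq1.03$, then unconditionally $\int_X^{\lambda X}E_i(x)\md x$ takes both signs for arbitrarily large $X$.
\end{theorem}

Under RH the exact threshold is governed by the following sum over the non-trivial zeros of $\zeta(s)$:
\[
\kappa(\lambda):=\frac1{2(\sqrt\lambda-1)}\sum_\rho\frac{|\lambda^\rho-1|}{|\rho|^2}.
\]

\begin{theorem}\label{thm sharp}
Assume RH and let $\lambda>1$.
\begin{enumerate}[label=(\alph*)]
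\item If $\kappa(\lambda)\leq1$, then $\int_X^{\lambda X}E_1(x)\md x>0$ for all $X\geq2$.
\item If $X\geq2$ and $\kappa(\lambda)\leq1-3.5/\log X$, then $\int_X^{\lambda X}E_i(x)\md x>0$ for $i=2,3$.
\item If $\kappa(\lambda)>1$ and LI holds, then for each $i$ the integral $\int_X^{\lambda X}E_i(x)\md x$ takes both signs for arbitrarily large $X$.
\item We have $\kappa(1.05)>1$, while $\kappa(\lambda)<0.98$ for $\lambda\geq1.07$ and $\kappa(\lambda)<0.8$ for $\lambda\geq1.09$.
\end{enumerate}
\end{theorem}

Zhao's assumption for $i=3$ matters only if zeros approach the line $\Re s=1$. This is excluded by the recent preprint \cite{OAI} on the quasi-Riemann hypothesis (see \cite{Liu} for number fields). So the equivalence of (a) and (c) in Theorem~\ref{thm main} follows from \cite{Zhao,OAI}, and we claim for it only a short independent proof. Proofs of RH and of its generalization GRH to Dirichlet $L$-functions have also been announced \cite{Alp}. We have not examined that announcement, and we use none of these three works. If it is confirmed, then statement (b) of Theorem~\ref{thm main} holds outright, and RH and GRH can be deleted from the hypotheses of Theorems~\ref{thm sharp} and~\ref{thm ap}.

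\subsection{Real primitive characters and number fields}
Let $\bb K$ be a number field and $\chi$ a primitive Hecke character of $\bb K$ with $\chi^2=1$ and conductor $\mathfrak f$. Put $D:=|\Delta_{\bb K}|N\mathfrak f$. Let $e_\chi=1$ if $\chi$ is trivial and $e_\chi=0$ otherwise. Define
\begin{align*}
E_1(x;\chi)&:=\sum_{N\fp\leq x}\frac{\chi(\fp)\log N\fp}{N\fp}-e_\chi\log x-\mc E_1(\chi),\\
E_2(x;\chi)&:=\sum_{N\fp\leq x}\frac{\chi(\fp)}{N\fp}-e_\chi\log\log x-\mc E_2(\chi),\\
E_3(x;\chi)&:=(\log x)^{-e_\chi}\prod_{N\fp\leq x}\Big(1-\frac{\chi(\fp)}{N\fp}\Big)^{-1}-\mc E_3(\chi),
\end{align*}
again with constants that make them tend to $0$.

For $\bb K=\bb Q$ and $i\in\{1,2\}$, Zhao \cite[Theorem 3]{Zhao} found 178 quadratic characters for which GRH is equivalent to
\begin{equation}\label{P}
\int_2^XE_i(x;\chi)\md x>0\qquad\text{for all sufficiently large }X.
\end{equation}
To exclude the other characters he assumed LI for $L(s,\chi)$. Without LI his argument does not show that \eqref{P} holds only finitely often. Part (b) below does so.

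\begin{theorem}\label{thm char}
Let $i\in\{1,2,3\}$, and suppose that $L(s,\chi)\neq0$ for $0<s<1$.
\begin{enumerate}[label=(\alph*)]
\item If \eqref{P} holds, then GRH holds for $L(s,\chi)$. The converse is true when $\sum_\rho1/(\rho(1-\rho))<2$.
\item There is an absolute constant $D_0$ such that \eqref{P} is false whenever $D\geq D_0$. For $\bb K=\bb Q$ one may take $D_0=3\cdot10^9$.
\end{enumerate}
\end{theorem}

By Hermite's theorem, only finitely many pairs $(\bb K,\chi)$ have $D<D_0$.

\subsection{Arithmetic progressions}
For $(a,q)=1$ define $E_i(x;q,a)$ by restricting to primes $p\equiv a\pmod q$. The main terms become $(\log x)/\phi(q)$, $(\log\log x)/\phi(q)$ and $(\log x)^{1/\phi(q)}$, and the constants are adjusted accordingly. For $a=1$, Zhao \cite[Theorem 4]{Zhao} found 24 moduli for which the analogue of \eqref{P} is equivalent to GRH, and he excluded the others using LI.

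Here LI is harder to remove, because the bias is proportional to the number $C(q,a)$ of square roots of $a$ modulo $q$, which is unbounded. Put
\[
v_1(X):=\sqrt X,\qquad v_2(X):=\frac{\sqrt X}{\log X},\qquad v_3(X):=\mc E_3\,v_2(X),
\]
where $\mc E_3>0$ is the constant belonging to the error term under discussion.

\begin{theorem}\label{thm ap}
There is an absolute constant $q_0$ with the following property. Let $q\geq q_0$ and assume GRH for the characters modulo $q$. Suppose that the non-trivial zeros of $\prod_{\chi\bmod q}L(s,\chi)$ with $|\gamma|<1/2$ are simple, apart from at most $q^{1/300}$ of them counted with multiplicity. Then for all $(a,q)=1$ and $i\in\{1,2,3\}$ the function
\[
\frac{\phi(q)}{v_i(X)}\int_2^XE_i(x;q,a)\md x
\]
has $\liminf\leq-q^{1/250}$ and $\limsup\geq q^{1/250}$ as $X\to\infty$.
\end{theorem}

The simplicity hypothesis concerns finitely many zeros for each $q$ and allows linear relations between distinct ordinates. It follows from the usual form of LI, which counts ordinates with multiplicity, though not from the form in \cite{Zhao}, which permits multiple zeros. For prime moduli and $a=1$ it can be weakened further.

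\begin{corollary}\label{cor}
Let $q\geq q_0$ have a primitive root. Assume that GRH holds and that $L(1/2,\chi)\neq0$ for all $\chi\bmod q$. Then $\int_2^XE_i(x;q,1)\md x$ takes both signs for arbitrarily large $X$.
\end{corollary}

The proof of Theorem~\ref{thm ap} rests on a local form of Chowla's cosine problem (Proposition~\ref{prop cosine}). If a weighted cosine sum is never very negative, then its frequencies must have constant density near the origin. The gamma factors prevent the zeros from having this property.

\subsection{Notations and definitions}
We write $\rho=\beta+i\gamma$ for the non-trivial zeros of the relevant $L$-function, and sums over zeros count multiplicity. The functions $\theta$ and $\psi$ are Chebyshev's. The mean value of an almost periodic function $G$ is $\mc M(G)$. We often use the fact that the infimum of a real, uniformly almost periodic function equals its lower limit at $+\infty$, and likewise for the supremum.

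We need the following published estimates. The first three are from \cite[Theorems 20, 21, 23; 9, 10; 14]{RS}, the fourth is from \cite[Theorem 2]{But}, and the last is from \cite[Theorem 10]{Sch}.
\begin{align}
&E_i(x)>0&&(2\leq x\leq10^8),\label{small x}\\
&0.89x<\theta(x)<1.02x&&(x\geq400),\label{theta}\\
&0.98\sqrt x<\psi(x)-\theta(x)<1.02\sqrt x+3x^{1/3}&&(x\geq121),\label{psi-theta}\\
&|\psi(x)-x|\leq0.94\sqrt x&&(11<x\leq10^{19}),\label{buthe}\\
&|\psi(x)-x|\leq\sqrt x(\log x)^2/(8\pi)&&(x\geq74,\text{ on RH}).\label{schoenfeld}
\end{align}

In each of our settings, partial summation gives
\begin{equation}\label{E2}
E_2(x)=\frac{E_1(x)}{\log x}-\int_x^\infty\frac{E_1(y)}{y(\log y)^2}\md y,
\end{equation}
and taking the logarithm of the product gives
\begin{equation}\label{E3}
E_3(x)=\mc E_3\big(e^{u_0(x)}-1\big),\qquad u_0(x)=E_2(x)+O(1/x).
\end{equation}
In the classical case, $0\leq E_2(x)-u_0(x)=\sum_{p>x}\sum_{k\geq2}1/(kp^k)\leq1/x$.

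\begin{lemma}\label{lemma asymp}
Assume GRH for the $L$-functions involved, and put
\[
F_\chi(t):=\sum_\gamma\frac{e^{i\gamma t}}{1/4+\gamma^2},\qquad F_{q,a}:=\sum_{\chi\bmod q}\overline\chi(a)F_\chi.
\]
For $i\in\{1,2,3\}$, as $X\to\infty$,
\begin{align*}
\int_2^XE_i(x;\chi)\md x&=v_i(X)\big(2+F_\chi(\log X)+o(1)\big),\\
\phi(q)\int_2^XE_i(x;q,a)\md x&=v_i(X)\big(2C(q,a)+F_{q,a}(\log X)+o(1)\big).
\end{align*}
\end{lemma}

\begin{proof}
For $i=1$ this is the integrated explicit formula, as in \cite[\S\S6--7]{Zhao}. The constant term comes from the squares of primes. In a number field their contribution to $E_1$ is $\sum_{N\fp^2>x}(\log N\fp)/N\fp^2\sim x^{-1/2}$, by the prime ideal theorem.

Since $\int_2^XE_1\ll\sqrt X$, integration by parts in \eqref{E2} gives
\[
\int_2^XE_2=\frac1{\log X}\int_2^XE_1+O\Big(\frac{\sqrt X}{(\log X)^2}\Big).
\]
Finally, GRH gives $E_2(x)\ll x^{-1/2}\log x$. Hence $E_3=\mc E_3E_2+O(x^{-1}(\log x)^2)$ by \eqref{E3}.
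\end{proof}

We also use the Guinand--Weil formula (see \cite[\S12.2]{MV}). Let $\chi$ be a primitive Dirichlet character modulo $q$ satisfying GRH, with $\chi(-1)=(-1)^{\mathfrak a}$ and $\mathfrak a\in\{0,1\}$. Let $\varphi$ be even, continuous, piecewise smooth and compactly supported, and put $\widehat\varphi(y)=\int\varphi(t)e^{iyt}\md t$. Then
\begin{equation}\label{weil}
\begin{split}
\sum_\gamma\widehat\varphi(\gamma)={}&2e_\chi\widehat\varphi(i/2)+\varphi(0)\log\frac q\pi-2\sum_n\frac{\Lambda(n)\Re\chi(n)}{\sqrt n}\varphi(\log n)\\
&+\frac1{2\pi}\int_{\bb R}\widehat\varphi(y)\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{\mathfrak a}2+\frac{iy}2\Big)\md y.
\end{split}
\end{equation}

\section{Short mean values: Proof of Theorems~\ref{thm main} and~\ref{thm sharp}, sufficiency}\label{sec suff}

In this section we assume RH. Put
\[
H(x):=\sum_\rho\frac{x^\rho}{\rho(1-\rho)},
\]
so that $H(1)=B$ and $|H(x)|\leq B\sqrt x$. The integrated explicit formula shows that $H$ is locally absolutely continuous on $[1,\infty)$ and that almost everywhere
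\[
\sum_{n\leq x}\frac{\Lambda(n)}n=\log x-\gamma_E+H'(x)+\frac12\log\frac{x+1}{x-1}-\frac1x.
\]
We draw two consequences. First,
\begin{equation}\label{decomp}
E_1=H'+r,\qquad r(x):=\sum_{\substack{p^k>x\\k\geq2}}\frac{\log p}{p^k}+\sum_{k\geq1}\frac{x^{-2k-1}}{2k+1}.
\end{equation}
Second, the sum over $n$ is empty for $x<2$. So for $1<x<2$ we have
\begin{equation}\label{H}
\begin{split}
H(x)={}&B+\log2+(x-1)(1+\gamma_E-\log x)\\
&-\tfrac12(x+1)\log(x+1)+\tfrac12(x-1)\log(x-1),
\end{split}
\end{equation}
and
\begin{equation}\label{H''}
H''(x)=\frac1{x^2(x^2-1)}-\frac1x.
\end{equation}
These formulas let us estimate $\kappa$ without computing any zeros.

\begin{proof}[Proof of Theorem~\ref{thm sharp}(d)]
Let
\[
V(\lambda):=\sum_\rho\frac{|\lambda^\rho-1|^2}{|\rho|^2}=(\lambda+1)B-2H(\lambda).
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\kappa(\lambda)^2\leq\frac B4\cdot\frac{V(\lambda)}{\lambda-1}\cdot\frac{\sqrt\lambda+1}{\sqrt\lambda-1}.
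\end{equation}
By \eqref{H''}, $V$ is concave on $[1,1.3]$. Since $V(1)=0$, the right side of \eqref{CS} decreases on $(1,1.3]$. Formula \eqref{H} gives $H(1.07)=-0.00107\ldots$ and $H(1.09)=-0.00516\ldots$. At these points the right side of \eqref{CS} is less than $0.98^2$ and $0.8^2$ respectively. For $\lambda\geq1.3$ we have trivially
\[
\kappa(\lambda)\leq\frac B2\cdot\frac{\sqrt\lambda+1}{\sqrt\lambda-1}<0.36.
\]

For the lower bound we use
\[
|\lambda^\rho-1|\geq2\big|\sin(\tfrac12\gamma\log\lambda)\big|=\frac8\pi\sum_{k\geq1}\frac{1-\cos(k\gamma\log\lambda)}{4k^2-1}.
\]
All terms are non-negative, so
\[
2(\sqrt\lambda-1)\kappa(\lambda)\geq\frac8\pi\sum_{k=1}^4\frac{B-\lambda^{-k/2}H(\lambda^k)}{4k^2-1}.
\]
At $\lambda=1.05$, formula \eqref{H} shows that the numerators exceed $0.041$, $0.052$, $0.055$ and $0.054$. The right side is therefore greater than $0.0498$, whereas $2(\sqrt{1.05}-1)<0.0494$.
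\end{proof}

To reach the endpoint $\kappa(\lambda)=1$ we need a lower bound for $r$ with no loss in the leading constant. The cubes of primes supply it. Put
\[
x_0:=6.4\cdot10^7=8000^2=400^3.
\]

\begin{lemma}\label{lemma r}
Assume RH. For $x\geq x_0$ we have $1<\sqrt x\,r(x)<1.361$.
\end{lemma}

\begin{proof}
By \eqref{psi-theta}, $\psi(y)-\theta(y)<1.17\sqrt y$ for $y\geq x_0$. Hence the first sum in \eqref{decomp} equals
\[
-\frac{\psi(x)-\theta(x)}x+\int_x^\infty\frac{\psi(y)-\theta(y)}{y^2}\md y<\frac{2.34-0.98}{\sqrt x}.
\]
The second sum is less than $x^{-3}$, and the upper bound follows.

Now let $y=\sqrt x\geq8000$. The even exponents $k$ contribute
\[
\sum_{n>y}\frac{\Lambda(n)}{n^2}=\frac1y-\frac{\psi(y)-y}{y^2}+2\int_y^\infty\frac{\psi(t)-t}{t^3}\md t.
\]
By \eqref{buthe} and \eqref{schoenfeld} we have $\psi(y)-y\leq0.22y^{2/3}$. The explicit formula gives $\psi(t)-t\geq-\sum_\rho t^\rho/\rho-\log2\pi$ almost everywhere. Integrating termwise, we find that the last term above is at least
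\[
-2By^{-3/2}-y^{-2}\log2\pi\geq-0.03y^{-4/3}.
\]
Thus the even exponents contribute at least $x^{-1/2}-0.25x^{-2/3}$.

With $z=x^{1/3}\geq400$, the exponent $k=3$ contributes
\[
-\frac{\theta(z)}{z^3}+3\int_z^\infty\frac{\theta(t)}{t^4}\md t>\frac{1.335-1.02}{z^2}=0.315x^{-2/3},
\]
by \eqref{theta}. All remaining terms of $r$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm sharp}(a)]
Put $M:=\int_X^{\lambda X}x^{-1/2}\md x=2(\sqrt\lambda-1)\sqrt X$. Then
\begin{equation}\label{H diff}
|H(\lambda X)-H(X)|\leq\kappa(\lambda)M.
\end{equation}
For $X\geq x_0$, Lemma~\ref{lemma r} and \eqref{decomp} give $\int_X^{\lambda X}E_1>(1-\kappa(\lambda))M\geq0$. If $\lambda X\leq10^8$ we use \eqref{small x}. In the remaining case we split the integral at $x_0$. The lower part is positive by \eqref{small x}. The upper part has ratio $\lambda X/x_0>1.5$, so it is positive by part (d) and the case already treated.
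\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm sharp}(b) and of (a)$\Rightarrow$(b) in Theorem~\ref{thm main}]
For $i=1$, use parts (a) and (d) of Theorem~\ref{thm sharp}. For $i=2,3$ it suffices to show that $\int_X^{\lambda X}u_0>0$, since $E_2\geq u_0$ and $E_3\geq\mc E_3u_0$.

Let $k(y)=y^{-1}(\log y)^{-2}$. Integration by parts gives
\[
\Big|\int_x^\infty H'k\Big|\leq B\sqrt x\,k(x)-B\int_x^\infty\sqrt y\,k'(y)\md y\leq\frac{3B}{\sqrt x(\log x)^2}.
\]
Combining this with \eqref{E2} and Lemma~\ref{lemma r}, we obtain for $x\geq x_0$
\[
u_0(x)\geq\frac{E_1(x)}{\log x}-\frac{2.722+3B}{\sqrt x(\log x)^2}-\frac1x
\geq\frac{H'(x)+x^{-1/2}}{\log x}-\frac3{\sqrt x(\log x)^2}.
\]

Suppose that $X\geq x_0$ and $\lambda\leq1.19$, and put $\ell=\log X>17.97$. By \eqref{H diff} and the inequality $\sqrt X\log\lambda\leq M$,
\begin{align*}
\int_X^{\lambda X}\frac{H'(x)}{\log x}\md x
&=\frac{H(\lambda X)-H(X)}\ell+\int_X^{\lambda X}\frac{H(x)-H(\lambda X)}{x(\log x)^2}\md x\\
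&\geq-\frac M\ell\Big(\kappa(\lambda)+\frac{2B\sqrt\lambda}\ell\Big).
\end{align*}
Also $1/\log x\geq1/\ell-(\log\lambda)/\ell^2$ on $[X,\lambda X]$. Since $\log\lambda+2B\sqrt\lambda<0.3$, we conclude that
\[
\int_X^{\lambda X}u_0(x)\md x\geq\frac M\ell\Big(1-\kappa(\lambda)-\frac{3.3}\ell\Big).
\]
This is positive if $\kappa(\lambda)\leq1-3.5/\ell$. By part (d), that condition holds whenever $\lambda\geq1.09$.

If $X<x_0$ and $\lambda\leq1.19$, then \eqref{small x} applies. Finally, an interval of ratio greater than $1.19$ can be divided into intervals with ratios in $[1.09,1.19]$, because $1.09^2<1.19$.
\end{proof}

The implication (b)$\Rightarrow$(c) in Theorem~\ref{thm main} follows on taking $X=2$ and using \eqref{small x} for the shortest intervals.

\section{The mean value of $E_3$: Proof of Theorem~\ref{thm main}, necessity}\label{sec nec}

The difficulty for $E_3$ is that $e^u-1$ exceeds $u$ by about $u^2/2$, which might conceal the negative values of $\int u$. The following extension of Landau's theorem \cite[Lemma 15.1]{MV} shows that this cannot happen when $u$ varies slowly.

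\begin{lemma}\label{lemma landau}
Let $u:[1,\infty)\to\bb R$ be locally Lipschitz, with $u(x)\to0$ and $xu'(x)\to0$. Suppose that $U(s)=\int_1^\infty u(x)x^{-s}\md x$ continues analytically from $\Re s>1$ to a neighbourhood of the segment $(1/2,1]$. If $\int_1^X(e^{u(x)}-1)\md x\geq-O(\sqrt X)$, then $U$ continues analytically to $\Re s>1/2$.
\end{lemma}

\begin{proof}
Put $A(x)=\int_1^xu$ and $Q(x)=\int_1^xu^2$. Since $u$ is bounded, there is $c>0$ with $G:=A+cQ+c\sqrt x\geq0$. In particular
\begin{equation}\label{abs A}
|A|\leq A+2cQ+2c\sqrt x.
\end{equation}
Let $\alpha\in[1/2,1]$ be the infimum of those $\sigma\geq1/2$ for which $\int_1^\infty u^2x^{-\sigma}\md x$ converges. For $\Re s>1$,
\[
\int_1^\infty Gx^{-s-1}\md x=\frac{U(s)}s+\frac cs\int_1^\infty u^2x^{-s}\md x+\frac c{s-1/2}.
\]
Landau's theorem shows that $U$ is analytic for $\Re s>\alpha$. It remains to prove that $\alpha=1/2$.

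Suppose that $\alpha>1/2$. Then $U$ is also analytic at $\alpha$, and hence near the closed disc $|s-2|\leq2-\alpha$. So the Taylor series of $U(s)/s=\int_1^\infty Ax^{-s-1}\md x$ at $s=2$ converges at some $\sigma\in(1/2,\alpha)$. Its partial sums at $\sigma$ are $\int_1^\infty Aw_N\md x/x$, where
\[
w_N(x):=x^{-2}\sum_{k=0}^N\frac{((2-\sigma)\log x)^k}{k!}.
\]
These integrals are therefore bounded in $N$. Note that $w_N$ increases to $x^{-\sigma}$ and that $\sigma w_N\leq-xw_N'\leq2w_N$.

Put $I=\int_1^\infty u^2w_N\md x$ and $I'=\int_1^\infty|A|w_N\md x/x$. Both are finite. We have
\[
\int_1^\infty Qw_N\frac{\md x}x\leq-\frac1\sigma\int_1^\infty Qw_N'\md x=\frac I\sigma,
\]
so \eqref{abs A} gives $I'\leq4cI+O(1)$. In the other direction, for every $\epsilon>0$,
\[
I=-\int_1^\infty A\,(uw_N)'\md x\leq\int_1^\infty|A|\big(x|u'|+2|u|\big)w_N\frac{\md x}x\leq\epsilon I'+O_\epsilon(1).
\]
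Both estimates are uniform in $N$. Taking $\epsilon=1/(8c)$ shows that $I$ is bounded. By monotone convergence $\int_1^\infty u^2x^{-\sigma}\md x<\infty$, which contradicts $\sigma<\alpha$.
\end{proof}

\begin{proposition}\label{prop nec}
Let $(\bb K,\chi)$ be as in \S1.2, with $L(s,\chi)\neq0$ for $1/2<s<1$, and let $i\in\{1,2,3\}$. If $\int_2^XE_i(x;\chi)\md x$ is bounded above or bounded below, then GRH holds for $L(s,\chi)$.
\end{proposition}

\begin{proof}
Put $Z(s)=(s-1)^{e_\chi}L(s,\chi)$. Including the higher prime powers changes $E_1$ and $E_2$ by $O(x^{-1/2})$. Hence, up to functions analytic in $\Re s>1/2$, the transforms $\int_2^\infty E_i(x;\chi)x^{-s}\md x$ for $i=1,2$ are
\[
-\frac1{s-1}\Big(\frac{Z'}Z(s)-\frac{Z'}Z(1)\Big)\qquad\text{and}\qquad\frac1{s-1}\log\frac{Z(s)}{Z(1)}.
\]
These are analytic along $(1/2,1]$, and they are analytic in $\Re s>1/2$ only if GRH holds. Landau's theorem thus proves the claim for $i=1,2$, even with a one-sided bound $O(\sqrt X)$. Since $E_3/\mc E_3\geq E_2+O(1/x)$, it also covers an upper bound when $i=3$.

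For a lower bound when $i=3$, let $u$ be the piecewise linear function which agrees with $u_0$ at $4,9,16,\ldots$ and is constant on $[1,4]$. By the Brun--Titchmarsh inequality, $O_{\bb K}(n/\log n)$ prime ideals have norm in $[n^2,(n+1)^2]$. So $u_0$ varies by $O(1/(n\log n))$ on this interval. It follows that
\[
u'(x)\ll\frac1{x\log x},\qquad u(x)-u_0(x)\ll x^{-1/2}.
\]
Therefore $U$ differs from the transform of $E_2$ by a function analytic in $\Re s>1/2$, and $\int_1^X(e^u-1)\geq-O(\sqrt X)$. Lemma~\ref{lemma landau} now gives GRH.
\end{proof}

Since $\zeta(s)$ has no zero in $(0,1)$, this proves (c)$\Rightarrow$(a) in Theorem~\ref{thm main}.

\section{Short mean values: Proof of Theorems~\ref{thm main} and~\ref{thm sharp}, optimality}

Fix $\lambda>1$. If $\int_X^{\lambda X}E_i$ is eventually non-negative or eventually non-positive, then $\int_2^XE_i$ is bounded on one side. By Proposition~\ref{prop nec} we may therefore assume RH. Lemma~\ref{lemma asymp} then gives
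\[
\int_X^{\lambda X}E_i(x)\md x=v_i(X)\big(G_\lambda(\log X)+o(1)\big),
\]
where
\[
G_\lambda(t):=2(\sqrt\lambda-1)+\sum_\rho\frac{\lambda^\rho-1}{|\rho|^2}e^{i\gamma t}.
\]
This function is uniformly almost periodic and has positive mean. So it suffices to find one real $t$ with $G_\lambda(t)<0$.

Under LI, Kronecker's theorem gives $\inf G_\lambda=2(\sqrt\lambda-1)(1-\kappa(\lambda))$. This proves Theorem~\ref{thm sharp}(c).

Without LI we take $t=0$, following Littlewood's idea of exploiting the explicit formula near $x=1$. We have
\[
G_\lambda(0)=2(\sqrt\lambda-1)+H(\lambda)-B.
\]
By \eqref{H''} this is a convex function of $\lambda\in[1,1.03]$. It vanishes at $\lambda=1$, and by \eqref{H} it equals $-0.0018\ldots$ at $\lambda=1.03$. Hence it is negative for $1<\lambda\leq1.03$. This completes the proofs of Theorems~\ref{thm main} and~\ref{thm sharp}.

\section{Real primitive characters: Proof of Theorem~\ref{thm char}}

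Part (a) follows from Proposition~\ref{prop nec} and Lemma~\ref{lemma asymp}. For (b), suppose that \eqref{P} holds. Then GRH holds, and almost periodicity gives
\[
G(t):=2+F_\chi(t)\geq0\qquad\text{for all real }t.
\]
Since $L(1/2,\chi)\neq0$, we have $\mc M(G)=2$. Let $m_\gamma$ be the multiplicity of the ordinate $\gamma$. The Fourier coefficients of a non-negative function are bounded by its mean, so $m_\gamma/(1/4+\gamma^2)\leq2$. Thus
\begin{equation}\label{gap}
|\gamma|\geq1/2\qquad\text{for every zero.}
\end{equation}

Let $\gamma$ run over the distinct ordinates in an interval of length less than $1/2$. By \eqref{gap}, the functions $e^{i\gamma t}$ are orthonormal for the form $\langle f,g\rangle=\frac12\mc M(Gf\overline g)$. Bessel's inequality for the constant function $1$ gives
\[
\sum_\gamma\frac{m_\gamma^2}{(1/4+\gamma^2)^2}\leq4.
\]
So for $T\geq2$ the number $N(T)$ of zeros with $|\gamma|\leq T$ is $O(T^5)$, with an absolute constant. On the other hand, with $n=[\bb K:\bb Q]$,
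\[
N(T)=\frac T\pi\log\Big(D\Big(\frac T{2\pi e}\Big)^n\Big)+O(\log D+n\log T),
\]
again with an absolute constant. This is the zero-counting formula of \cite{KN}, applied to $\bb K$ and, if $\chi\neq1$, to the quadratic extension attached to $\chi$. For a suitable absolute $T$ it gives $N(T)\geq\log D$. Hence $D$ is bounded.

Now let $\bb K=\bb Q$ and $D>1$. Take $\varphi(t)=\max(1-t^2/9,0)$. The measure $\mu=\varphi/4-\varphi''$ has density $(17-t^2)/36$ on $(-3,3)$, masses $-2/3$ at $\pm3$, and total mass $1$. Its Fourier transform is $(1/4+y^2)\widehat\varphi(y)$. Since $(\sin y)^2/y^2\geq1-y^2/3$, we have $\mu\leq k(t)\md t$, where
\[
k(t):=\frac{17}{36}\Big(\frac{\sin(t/4)}{t/4}\Big)^2,\qquad\int_{\bb R}k=\frac{17\pi}9.
\]
The transform $\widehat k(y)$ vanishes for $|y|\geq1/2$, so $\int F_\chi k=0$ by \eqref{gap}. Consequently
\[
\sum_\gamma\widehat\varphi(\gamma)=\int G\md\mu-2\leq\int Gk-2=\frac{34\pi}9-2<9.87.
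\]

We compare this with \eqref{weil}. With $b=1/4+\mathfrak a/2$, the gamma term there equals
\[
\frac{\Gamma'}\Gamma(b)+\int_0^\infty\frac{2e^{-2bt}}{1-e^{-2t}}(1-\varphi(t))\md t\geq\frac{\Gamma'}\Gamma\Big(\frac14\Big)>-4.23.
\]
The prime sum involves only the twelve prime powers up to $19$, and
\[
2\sum_n\frac{\Lambda(n)}{\sqrt n}\varphi(\log n)<6.2.
\]
Therefore $\log D<9.87+\log\pi+4.23+6.2<21.5$, and $D<3\cdot10^9$. \qed

\section{A local form of Chowla's cosine problem}

Chowla's problem asks how negative a sum of $n$ cosines with distinct frequencies must become. Polynomial bounds were obtained by Bedert \cite{Bed} and by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. With a smooth weight there is no such bound, as Poisson summation shows for the non-zero points of a lattice. We prove that, near the origin, every set which behaves in this way is close to a union of arithmetic progressions, and so has constant density.

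\begin{proposition}\label{prop cosine}
Let $w$ be smooth, even and compactly supported, with $0\leq w\leq w(0)=1$. There is $\delta=\delta(w)>0$ with the following property. Let $A\subset\bb R\setminus\{0\}$ be a symmetric set of $n$ elements, and let $K\geq1$ satisfy
\[
K+\sum_{x\in A}w(x)e^{ixt}\geq0\qquad\text{for all real }t.
\]
Then there is $\alpha\geq0$ such that, for all intervals $I\subset J:=[-\delta,\delta]$,
\[
\#(A\cap I)=\alpha|I|+O_w(K^{20}n^{4/5}).
\]
\end{proposition}

In this section implied constants may depend on $w$. For a finitely supported function $b$ on $\bb R$, put
\[
T_b(t):=\sum_xb(x)e^{ixt},\qquad\|b\|:=\mc M(|T_b|).
\]
We call $b$ positive definite if $T_b\geq0$. In that case $|b(x)|\leq b(0)=\|b\|$.

Since $T_{bb'}(t)=\mc M_\tau(T_b(\tau)T_{b'}(t-\tau))$, the norm is submultiplicative, and products of positive definite functions are positive definite. The norm is invariant under translation. By Fourier inversion, $\|\varphi b\|\ll_\varphi\|b\|$ for smooth compactly supported $\varphi$.

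The hypothesis says that $c:=K1_{\{0\}}+w1_A$ is positive definite. The first lemma adapts the main idea of \cite{Bed} to the weighted setting.

\begin{lemma}\label{lemma reflect}
If $\delta$ is small enough, there is a positive integer $R\ll K^{10}$ with the following property. For every $h\neq0$, at most $R$ points $z\in J\setminus A$ satisfy $z-h,\,z-2h\in A\cap J$.
\end{lemma}

\begin{proof}
We may assume that $|h|\leq\delta$. Put
\[
f(x):=2c(x)+i\big(c(x+h)-c(x-h)\big),\qquad g:=\Re(f^6).
\]
Then $T_f(t)=2(1+\sin ht)T_c(t)\geq0$. Hence $g$ is real, even and positive definite, with $g(0)=64K^6$.

Let $x\notin\{0,\pm h\}$. If $x\notin A$, then $f(x)$ is purely imaginary and $g(x)\leq0$. If $x\in A$, then $f(x)=(2\pm i)w(x)+O(\delta)$ when exactly one of $x\pm h$ lies in $A$, and $f(x)=2w(x)+O(\delta)$ otherwise. Now $2^6=64$ and $\Re(2\pm i)^6=-117$. So for small $\delta$ and all $x\notin\{0,\pm h\}$ we have
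\begin{enumerate}[label=(\roman*)]
\item $g(x)\leq65$;
\item $g(x)\leq-100$ if $x\in A$, $|x|\leq2\delta$, and exactly one of $x\pm h$ lies in $A$.
\end{enumerate}
We also take $\delta$ so small that $w\geq1/2$ on $[-4\delta,4\delta]$.

Choose smooth functions $\varphi_1,\varphi_2$ with values in $[0,1]$. Let $\varphi_1$ equal $1$ on $J$ and vanish outside $[-2\delta,2\delta]$. Let $\varphi_2$ equal $1$ on $[-3\delta,3\delta]$ and vanish outside $[-4\delta,4\delta]$. The function
\[
a:=\varphi_21_A=(\varphi_2/w)(c-K1_{\{0\}})
\]
has $\|a\|\ll K$. Therefore
\[
b(x):=\varphi_1(x)a(x)\big(a(x+h)-a(x-h)\big)
\]
has $\|b\|\ll K^2$. Also $|b|\leq1$, and $b$ is supported on the points described in (ii). For each $z$ counted in the lemma we have $b(z-h)^2=1$. So it suffices to bound $\sum b^2$.

Let $b^*(x)$ be the Fourier coefficients of $|T_b|$. They are real, because $|T_b|$ is even. They satisfy $|b^*|\leq\|b\|$, and $\sum(b^*)^2=\sum b^2$ by Parseval's identity. Moreover
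\[
|T_{b^2}(t)|\leq\mc M_\tau\big(|T_b(\tau)||T_b(t-\tau)|\big)=\sum_xb^*(x)^2e^{ixt}.
\]
Multiplying by $T_g\geq0$ and taking means gives $|\sum gb^2|\leq\sum g\,(b^*)^2$. We apply (i) and (ii), and use $|g|\leq64K^6$ at the points $0,\pm h$. This yields
\[
100\sum b^2-O(K^6)\leq65\sum b^2+O(K^6\|b\|^2),
\]
so $\sum b^2\ll K^{10}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop cosine}]
We may assume that $K^{20}\leq\epsilon n^{1/5}$ for a small constant $\epsilon=\epsilon(w)$, since otherwise the claim holds with $\alpha=0$. Put $\eta=n^{-3/5}$. Then $\eta\leq\delta/(80R)$.

By a \emph{progression} we mean a set $P=(x+h\bb Z)\cap J$ with step $0<h\leq\eta$. Its \emph{holes} are the points of $P\setminus A$. We call $P$ \emph{full} if it has at most $4R$ holes. A full progression of step $h$ contains at least $\delta/h$ points of $A$.

\emph{Step 1: a progression with $80R$ consecutive terms in $A$ is full.}
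Suppose that a block of $\ell\geq80R$ consecutive terms has at most $4R$ holes. Enlarge it by one term, and let $m\leq5R$ be the number of holes in the new block. Put $k=\lfloor\ell/4\rfloor$, so that $k\geq4m$.

Every hole $z$ has at least $2k$ terms of the block on one side. Hence there are at least $k-2m\geq k/2$ integers $j$ with $0<|j|\leq k$ and $z-jh,\,z-2jh\in A\cap J$. By Lemma~\ref{lemma reflect}, each $j$ occurs for at most $R$ holes. So $mk/2\leq2kR$, that is, $m\leq4R$. Induction proves the claim.

\emph{Step 2: for each $0<h\leq\eta$, at most $160R^2$ pairs $\{x,x+h\}\subset A\cap J$ lie in progressions of step $h$ that are not full.}
Such a pair belongs to a maximal run of consecutive terms in $A$. By Step 1 the run has fewer than $80R$ terms, and it is adjacent to a hole. That hole is counted in Lemma~\ref{lemma reflect} for $h$ or for $-h$. So there are at most $2R$ such runs.

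\emph{Step 3: full progressions cover most of $A\cap J$.}
We use an inequality that goes back to Roth \cite{Roth}. For $S\subset A\cap J$, the Cauchy--Schwarz inequality with the weight $T_c$ gives
\[
\frac{(\#S)^2}4\leq\Big(\sum_{x\in S}c(x)\Big)^2\leq K\sum_{x,y\in S}c(x-y).
\]
If $\#S\geq8K^2$, it follows that
\begin{equation}\label{roth}
\#\{(x,h):h\in A,\ h>0,\ x\in S,\ x+h\in S\}\geq\frac{(\#S)^2}{16K}.
\end{equation}

First take $S=A\cap(0,\eta]$, and let $N=\#S$. For each $h\leq\eta$, the full progressions of step $h$ are disjoint, so there are at most $nh/\delta$ of them. Each has at most $2\eta/h$ terms in $(0,\eta]$. By Step 2, the left side of \eqref{roth} is at most $N(2n\eta/\delta+160R^2)$. Hence $N\ll Kn^{2/5}$.

Next let $W$ be the union of all full progressions. Take $S$ to be the part of $(A\cap J)\setminus W$ in an interval of length $\eta$. Now the left side of \eqref{roth} is at most $160R^2N$, so $\#S\ll K^{11}n^{1/5}$. Summing over $O(1/\eta)$ intervals gives
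\begin{equation}\label{cover}
\#\big((A\cap J)\setminus W\big)\ll K^{11}n^{4/5}.
\end{equation}

\emph{Step 4: maximal full progressions are almost disjoint.}
There are finitely many full progressions, since each has two consecutive terms in $A$. Let $P_1,\ldots,P_r$ be those that are maximal under inclusion, with steps $h_1,\ldots,h_r$.

Suppose that $P_j$ and $P_k$ have $m>170R^2$ common points. Then $h_j$ and $h_k$ are commensurable. Let $h$ be their greatest common divisor, and let $P$ be the progression of step $h$ containing both. By the Chinese remainder theorem, between any two consecutive common points there is a pair $x\in P_j$, $x+h\in P_k$. At least $m-1-8R>160R^2$ of these pairs lie in $A$. By Step 2, $P$ is full, and so $P_j=P=P_k$. Thus
\[
\#(P_j\cap P_k)\leq170R^2\qquad(j\neq k).
\]

Any $r'$ of the $P_j$ therefore contain together at least $r'\delta n^{3/5}-85R^2r'^2$ points of $A$. For $r'=\lceil2n^{2/5}/\delta\rceil$ and small $\epsilon$ this exceeds $n$. Hence $r\ll n^{2/5}$. For an interval $I\subset J$ we obtain
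\[
\#(A\cap W\cap I)=\sum_{j\leq r}\#(P_j\cap I)+O(rR+r^2R^2)=|I|\sum_{j\leq r}\frac1{h_j}+O(K^{20}n^{4/5}).
\]
Together with \eqref{cover}, this proves the proposition.
\end{proof}

\section{Arithmetic progressions: Proof of Theorem~\ref{thm ap}}

Let $A$ be the set of ordinates in $(-1/2,1/2)$ of the simple non-trivial zeros of $\prod_\chi L(s,\chi)$. This set is symmetric. It omits $0$, because the functional equation of the cyclotomic zeta function forces the order at $s=1/2$ to be even. The standard bound
\begin{equation}\label{count}
\sum_{\chi\bmod q}\sum_\gamma\frac1{1+\gamma^2}\ll\phi(q)\log q
\end{equation}
shows that $n:=\#A\ll\phi(q)\log q$.

Let $F^*$ be $F_{q,a}$ with the terms from the multiple zeros in $|\gamma|<1/2$ deleted. Then $F^*$ is real, $\mc M(F^*)=0$, and $|F_{q,a}-F^*|\leq4q^{1/300}$. Fix a sign, and suppose that $K_0\geq4$ is such that $G:=K_0\pm F^*\geq0$. We shall show that
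\begin{equation}\label{goal}
K_0\geq q^{1/200-o(1)}.
\end{equation}
Since $C(q,a)\leq q^{o(1)}$, the theorem then follows from Lemma~\ref{lemma asymp} and almost periodicity.

Fix a smooth even function $w_0\geq0$, supported in $(-1/2,1/2)$, with $w_0(0)=1$ and with non-negative Fourier transform. The function $\mc M_\tau(G(\tau)G(\tau+t))$ is non-negative. Its Fourier coefficient is $K_0^2$ at $0$ and $(1/4+\gamma^2)^{-2}$ at $\gamma\in A$, and it has no other frequencies in $(-1/2,1/2)$. Multiplying its coefficients by $w_0/16$ preserves non-negativity. So Proposition~\ref{prop cosine} applies with
\[
w(x)=\frac{w_0(x)}{(1+4x^2)^2},\qquad K=\frac{K_0^2}{16}.
\]
Here $w$ and $\delta$ do not depend on $q$ or $a$, and we may suppose that $\delta<1/2$.

The function $\Re\frac{\Gamma'}\Gamma(\frac12+iy)$ is strictly increasing in $|y|$. We can therefore fix a smooth even $\Phi$, supported in $(-\delta,\delta)$, such that
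\[
\int_{\bb R}\Phi(y)\md y=0,\qquad\frac1{2\pi}\int_{\bb R}\Phi(y)\Re\frac{\Gamma'}\Gamma\Big(\frac12+iy\Big)\md y=1.
\]
Proposition~\ref{prop cosine} and partial summation give
\begin{equation}\label{upper}
\sum_{\chi\bmod q}\sum_\gamma\Phi(\gamma)\ll K_0^{40}(\phi(q)\log q)^{4/5}.
\end{equation}
The deleted zeros contribute $O(q^{1/300})$, which is absorbed in this bound.

We now evaluate the same sum by the explicit formula. Write $\Phi=\widehat\varphi$. Then $\varphi$ is an even Schwartz function with $\varphi(0)=0$. Put $\varphi_q(t)=\varphi(t)\varphi_0(t/\log q)$, where $\varphi_0$ is a fixed smooth even function, equal to $1$ near $0$ and supported in $[-1/2,1/2]$. For real $y$,
\[
\Phi(y)-\widehat\varphi_q(y)\ll\frac1{(\log q)^2(1+y^2)}.
\]
By \eqref{count}, replacing $\Phi$ by $\widehat\varphi_q$ changes the sum by $o(\phi(q))$.

Apply \eqref{weil} to $\varphi_q$ and to the primitive character $\chi^*$ inducing each $\chi$, and add the results. The conductor terms vanish because $\varphi_q(0)=0$. The pole contributes $O(q^{1/4})$.

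For the prime sum, let $q'$ be the largest divisor of $q$ coprime to $p$. Then $\sum_\chi\chi^*(p^k)$ equals $\phi(q')$ if $p^k\equiv1\pmod{q'}$, and it vanishes otherwise. In either case it lies in $[0,p^k]$. So the prime powers contribute
\[
\ll\sum_{m\leq\sqrt q}\Lambda(m)\sqrt m\ll q^{3/4}.
\]

Finally, half of the characters are even and half are odd. By the duplication formula and the choice of $\Phi$, the gamma terms add up to $(1+o(1))\phi(q)$. Altogether,
\[
\sum_{\chi\bmod q}\sum_\gamma\Phi(\gamma)=(1+o(1))\phi(q).
\]
Comparison with \eqref{upper} gives \eqref{goal}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $C(q,1)=2$, and $4+F_{q,1}$ has mean $4$. By Lemma~\ref{lemma asymp} it suffices to show that this function takes a negative value. If it does not, then each ordinate $\gamma$ of the product has multiplicity $m_\gamma\leq4(1/4+\gamma^2)$. The zeros with $|\gamma|<1/2$ are then simple, and Theorem~\ref{thm ap} gives a contradiction.
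\end{proof}

\section{Concluding remarks and further questions}
\begin{enumerate}
\item We have not removed LI from Theorem~\ref{thm sharp}(c) when $\lambda>1.03$. Nor have we removed it from Zhao's classification for the finitely many conductors below the bounds in Theorems~\ref{thm char} and~\ref{thm ap}. In each such case it would suffice to exhibit one negative value of the relevant almost periodic function. Can this be done for all quadratic characters outside Zhao's list with conductor below $3\cdot10^9$?

\item The proof of Theorem~\ref{thm ap} is unchanged if $\rho(1-\rho)$ is replaced by $\rho(\rho+1)$, apart from the formula for $w$ and its normalization. Under the same hypotheses,
\[
\int_2^X\Big(\pi(x;q,a)-\frac{\mathrm{li}(x)}{\phi(q)}\Big)\md x
\]
therefore changes sign infinitely often for all large $q$ and all $(a,q)=1$. This bears on the problem of Johnston discussed in \cite[\S8]{Zhao}.

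\item Can simplicity be dropped from Theorem~\ref{thm ap}? Belov and Konyagin \cite{BK} constructed non-negative cosine polynomials whose non-constant terms have non-negative integer coefficients of sum $n$, and whose constant term is only $(\log n)^{O(1)}$. This suggests that an argument of our type needs some control of multiplicities when $q$ has many prime factors.
\end{enumerate}

\end{document}
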